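\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\genflow}{\mathfrak F}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\TS}{T^+\partial S}
\newcommand{\mincurv}{\kappa_{\min}}
\newcommand{\gauss}{\mathcal K}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}{Corollary}[proposition]

\title{Travelling Times for Strictly Convex Obstacles on Surfaces:\\ Rigidity and its Failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $K$ and $L$ be finite disjoint unions of smooth strictly convex bodies in a strictly convex Riemannian manifold $S$ of dimension $m$. A theorem of Gurfinkel, Noakes and Stoyanov states that, for $m\geq3$ and under curvature bounds, equality of travelling times forces $K=L$. They leave the case $m=2$ open, even in the Euclidean plane. We prove it for every real-analytic metric, under a weaker curvature bound. The obstacles need not be analytic and may eclipse one another. In the other direction, near any point of positive curvature we construct strictly convex obstacles which hide an open set. Consequently, on an analytic surface $S$, travelling times determine all such obstacles if and only if the curvature is nowhere positive. For metrics which are only smooth we prove uniqueness outside a meagre set of obstacles.
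\end{abstract}

\begin{quote}
{\bf MSC Classification (2020):} 37C83, 37D40, 53C24.
\end{quote}

\noindent
A billiard ray sent into a region containing unknown obstacles usually comes out again, and one can record its two endpoints and its length. The inverse problem is to decide whether these records determine the obstacles. Livshits showed that in general they do not, since a concave mirror can shield an open set from all incoming rays (see \cite[Chapter 5]{Me}, and \cite{GNS4} for a version on surfaces). For disjoint unions of strictly convex bodies, uniqueness in $\reals^m$, $m\geq3$, is the subject of \cite{NS1}. On Riemannian manifolds it is obtained in \cite{GNS2} for pairs of obstacles whose rays agree up to their first tangency, and in \cite{GNS1} without that assumption when $m\geq 3$.

This paper concerns $m=2$, where the trapped rays disconnect the set of incoming directions and the method of \cite{NS1,GNS1} does not apply. Uniqueness was asserted for the plane in \cite{NS2}, and for nonpositively curved surfaces in \cite{GNS3}. Both arguments propagate a front tangent to $\partial K$ by the flow of $L$, and identify the resulting rays with the $L$-rays having the same entry data. That step presupposes agreement up to tangency. The later paper \cite{GNS1} lists the two-dimensional problem as open, including the Euclidean case.

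Let $S$ be a compact disc with smooth strictly convex boundary in a Riemannian surface $M$. As in the papers above, any two points of $S$ are joined by a unique geodesic of $S$, so no geodesic in $S$ is longer than the diameter $D$. An \emph{obstacle} is a finite disjoint union $K$ of closed discs in the interior of $S$ whose boundaries are $C^\infty$ and have positive geodesic curvature. A \emph{$K$-ray} is a unit speed billiard trajectory in $S_K=\overline{S\setminus K}$ which reflects on $\partial K$ and stops at $\partial S$. We write $\genflow^K_t$ for the corresponding flow and $\TS$ for the set of inward unit vectors along $\partial S$. The set of \emph{travelling times} is
\[
\sT_K=\{(x,y,t)\in\partial S\times\partial S\times\reals^+:\text{ some $K$-ray from $x$ to $y$ has length $t$}\}.
\]
Given two obstacles $K$ and $L$, let $\mincurv>0$ be a lower bound for the curvatures of $\partial K$ and $\partial L$. Let $k\geq0$ be an upper bound for the Gaussian curvature $\gauss$ of $S$. Our curvature condition, which goes back to Vetier \cite{V}, is
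\begin{equation}\tag{C}\label{C}
D\sqrt k<\frac\pi2\qquad\text{and}\qquad \sqrt k\,\tan(D\sqrt k)<\mincurv .
\end{equation}
It is automatic when $\gauss\leq0$, which is condition (A) of \cite{GNS1}. It also follows from condition (B) there,\footnote{We read (B) with $\sqrt k$ inside the tangent. This is the scale-invariant form given by the Riccati comparison on which (B) is based.} which requires $\xi D\sqrt k<\pi/2$ and $\sqrt k\tan(\xi D\sqrt k)<2\mincurv\cos\varphi_0$ for a certain integer $\xi\geq2$ and angle $\varphi_0$. Indeed $\tan \xi x\geq2\tan x$ in this range. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that the metric is real-analytic and that \eqref{C} holds. If $\sT_K=\sT_L$ then $K=L$.
\end{theorem}

In particular uniqueness holds for all obstacles in the Euclidean and hyperbolic planes. It is natural to ask whether a curvature condition is needed at all. It is, on every surface where \eqref{C} is not automatic.

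\begin{theorem}\label{thm:hide}
Let the metric be smooth, and let $V\subseteq S$ be a non-empty open set on which $\gauss>0$. Then there are obstacles $K\neq L$ contained in $V$ with $\sT_K=\sT_L$.
\end{theorem}

Thus, \emph{for an analytic metric, the map $K\mapsto\sT_K$ is injective if and only if $\gauss\leq0$ on $S$.} We have not been able to remove the analyticity of the metric from Theorem~\ref{thm:main}. Without it we prove a generic statement.

\begin{theorem}\label{thm:generic}
For each smooth metric there is a set $\mathcal E$ of obstacles, meagre in the $C^\infty$ topology, such that if $K,L\notin\mathcal E$ satisfy \eqref{C} and $\sT_K=\sT_L$, then $K=L$.
\end{theorem}

Equal travelling times give a conjugacy $\Phi$ between the two flows, and we show by analytic continuation that $\Phi$ is the identity. Since $\Phi$ can be computed from either the past or the future of a ray, only rays trapped in \emph{both} directions obstruct the continuation. Section~\ref{sec:trap} shows that these separate nothing. Section~\ref{sec:pairs} shows that non-analytic arcs of $\partial K$ and $\partial L$ cancel in pairs. The elimination used there is Abel's method from web geometry. Related passages from smooth to analytic mirrors occur in work on Ivrii's conjecture \cite{GK,Iv}.

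\section{Preliminary Results}\label{sec:prelim}

We assume \eqref{C} until Section~\ref{sec:hide}. Increasing $k$ slightly, we arrange that $k>0$ and $\gauss<k$ on $S$. In this section and the next the metric need only be smooth.

A ray, or part of one, is \emph{regular} if it is nowhere tangent to the obstacle. Its \emph{legs} are the geodesic segments between reflections. The \emph{future} and the \emph{past} of a unit vector are the two halves of its ray, and a half \emph{escapes} if it reaches $\partial S$. A ray is \emph{non-trapped} if both halves escape. Over bounded times, rays depend continuously on their initial vectors, and smoothly where they are regular. They meet $\partial S$ transversally, so escaping is an open condition and the exit data are continuous. Let $\Gamma$ be the closed set of vectors for which neither half of the $K$-ray escapes.

A variation of a regular ray has a normal component $J$, whose sign we change at each reflection to make it continuous. We call $J$ a \emph{Jacobi field}. It satisfies
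\begin{equation}\label{eq:jacobi}
J''+\gauss J=0\quad\text{on legs},\qquad J'(t+)-J'(t-)=\frac{2\kappa}{\cos\varphi}J(t)\quad\text{at reflections},
\end{equation}
where $\kappa$ is the curvature of the mirror and $\varphi$ is the angle of incidence. The reflection point moves with speed $|J|/\cos\varphi$. Billiard flows preserve the contact form $\alpha$ of the unit tangent bundle, and hence the Liouville measure.

\begin{lemma}\label{lem:riccati}
There is $r_0>0$ such that every non-zero Jacobi field with $J(t_0)=0$ satisfies $J'/J\geq r_0$ for $t>t_0$ and $J'/J\leq-r_0$ for $t<t_0$. This holds along any broken geodesic in $S$ whose corners are transversal reflections on the outside of $\partial K$ or of $\partial L$.
\end{lemma}
\begin{proof}
On a leg, $r=J'/J$ satisfies $r'\geq-k-r^2$. Legs have length at most $D$. So if $r\geq\mincurv$ or $r=+\infty$ at the start of a leg, then on that leg
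\[
r\geq r_0:=\sqrt k\,\tan\big(\arctan(\mincurv/\sqrt k)-D\sqrt k\big)>0 .
\]
By \eqref{eq:jacobi} the next reflection restores $r\geq\mincurv$. For $t<t_0$ reverse time.
\end{proof}

In particular a non-zero Jacobi field vanishes at most once. The Riccati equation also gives an upper bound $|J'/J|\leq r_1$ at times a definite distance from all reflections, zeros of $J$ and ends of the ray.

A \emph{fan} is a smooth one-parameter family of rays which either issue from one point, or leave an arc of the obstacle tangentially. In both cases its Jacobi fields are non-zero and vanish at the source. If a finite piece of a ray has exactly one tangency, and this is not at an end of the piece, then the nearby pieces having a tangency form a single fan.

\begin{lemma}\label{lem:tangent}
Suppose that the Jacobi fields of a smooth one-parameter family of rays do not vanish for $t>0$, up to and including the first tangency. Then only countably many members have a tangency at a positive time. In particular only countably many rays have two tangencies.
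\end{lemma}
\begin{proof}
Suppose the first tangency of some member is its $n$-th contact $p$ with the obstacle. The geodesics tangent to the obstacle near $p$ form a curve in the space of geodesics, whose Jacobi field vanishes at $p$. Our family is transversal to this curve. So for each $n$ such members are isolated. For the last claim take the fans leaving the obstacle tangentially.
\end{proof}

The next result is essentially the conjugacy theorem of \cite{GNS3}. In our setting the proof is short.

\begin{proposition}\label{prop:lens}
Suppose $\sT_K=\sT_L$. Then the $K$-ray of $\sigma\in\TS$ escapes if and only if its $L$-ray does, and in that case the two rays have the same length and the same exit vector.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:riccati}, the rays near a regular non-trapped ray are parameterised by their endpoints $(x,y)$. Their length is a smooth function $t(x,y)$, whose differential determines the entry and exit vectors by the first variation formula. Thus $\sT_L$ consists of countably many compact pieces of such graphs, together with the triples of non-regular rays. By Lemma~\ref{lem:tangent}, the endpoints of the latter lie on countably many smooth arcs and points.

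By Baire's theorem, every open piece of a graph for $K$ contains an open piece of a graph for $L$. So the exit data agree on a dense subset of the regular non-trapped $K$-rays. These are dense among all non-trapped $K$-rays by Lemma~\ref{lem:tangent}. The claim follows by continuity and symmetry.
\end{proof}

When $\sT_K=\sT_L$ we define $\Phi(\genflow^K_t\sigma)=\genflow^L_t\sigma$ for $\sigma\in\TS$. This defines $\Phi(v)$ whenever the past of $v$ escapes. If the future of $v$ escapes we put $\Phi(v)=-\Phi(-v)$. The two definitions are consistent by Proposition~\ref{prop:lens}. Identifying vectors at the obstacles with their reflections, we obtain a continuous map $\Phi$, defined off $\Gamma$, which conjugates the flows. Where the two pasts are regular, $\Phi$ preserves $\alpha$, since both maps $(\sigma,t)\mapsto\genflow_t\sigma$ pull $\alpha$ back to $\alpha|_{\TS}+dt$.

\section{The Trapping Set}\label{sec:trap}

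The aim of this section is to show that $\Gamma$ is totally disconnected transversally to the flow. We first show that it has measure zero, using the following case of the ergodicity theorem of Kr\'amli, Sim\'anyi and Sz\'asz. The same reduction is made for Euclidean space in \cite{NS2}.

\begin{proposition}[\cite{KSS}]\label{prop:KSS}
Consider the billiard outside finitely many disjoint smooth discs in a closed connected Riemannian surface. Suppose that $\gauss\leq k$, that the discs have boundary curvature at least $\kappa>0$, and that free flights have length at most $\tau$. If $\tau\sqrt k<\pi/2$ and $\sqrt k\tan(\tau\sqrt k)<\kappa$, then the billiard is ergodic with respect to the Liouville measure.
\end{proposition}

\begin{corollary}\label{cor:null}
Almost every ray is regular and non-trapped.
\end{corollary}
\begin{proof}
Embed $S$ isometrically in a Riemannian torus. Let $u$ be a smooth function which is zero on $S$, positive elsewhere, and subharmonic near $S$. For large $\lambda$, multiplying the metric by $e^{2\lambda u}$ makes the curvature $e^{-2\lambda u}(\gauss-\lambda\Delta u)$ at most $k$ everywhere.

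Choose $\tau>D$ such that \eqref{C} holds with $\tau$ in place of $D$. Triangulate the complement of $S$ so that no edge contains a geodesic segment. Every geodesic of length $\tau$ meets the interior of some cell. By compactness it contains a segment of definite length at a definite distance from the edges. Fill each cell, in a chart, with a hexagonal array of tiny, nearly touching discs. These block all such segments and have curvature greater than $\mincurv$.

Proposition~\ref{prop:KSS} applies to these discs together with $K$. The vectors whose future stays in $S$ form a forward invariant set which does not have full measure, so it is null. Finally, the non-regular rays lie on countably many hypersurfaces.
\end{proof}

By a \emph{section} $B$ we mean the set of unit vectors based on a short open geodesic arc, away from $\partial S_K$, which make a small angle $\theta$ with a chosen normal. With $y$ the arclength, $B$ is a rectangle in the $(y,\theta)$-plane. A tangent vector to $B$ gives the Jacobi field with $J(0)=\cos\theta\,dy$ and $J'(0)=d\theta$. A smooth arc in $B$ is \emph{diverging} if its Jacobi fields satisfy $JJ'>0$ for $t\geq0$, up to and including the first tangency. By Lemma~\ref{lem:riccati}, a fan which is regular between its source and $B$ traces a diverging arc.

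Suppose that the future of $w\in B$ is regular and escapes. Let $W^+(w)$ be the maximal connected curve through $w$ of vectors in $B$ whose futures are regular and have the same exit point. Its Jacobi fields vanish at the exit, so it is a graph with slope in $[-r_1,-r_0/2]$. The exit time is Lipschitz along it by the first variation formula. Hence an endpoint of $W^+(w)$ lying in $B$ has an escaping future, which must have a tangency. Using pasts we define in the same way curves $W^-(w)$ of positive slope. All these curves are disjoint from $\Gamma$. The next estimate is the tail bound from Sinai's fundamental theorem \cite{Si,LW}, adapted to these curves.

\begin{lemma}\label{lem:tail}
For small $\delta$ and integers $N\geq1$, consider those $w\in B$ for which $W^+(w)$ ends, within arclength $\delta$ of $w$, at a vector whose future has a tangency at some time $t'\geq N$. They form a set of area at most $C\delta e^{-r_0N}$, with $C$ independent of $\delta$ and $N$.
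\end{lemma}
\begin{proof}
Fix $\eta\in(0,\frac12)$ such that every free flight starting on $\partial K$ is longer than $4\eta$. Shift time by $O(\delta)$ on the rays of this piece of $W^+(w)$ so that they exit simultaneously. The variation field is then normal, and has length $O(e^{-r_0t})$ by Lemma~\ref{lem:riccati}. So at time $t'+\eta$ all these rays are within $O(\delta e^{-r_0t'})$ of the limiting tangent ray. They are then a definite distance from $\partial S_K$, so $|J'|=O(|J|)$ and their velocities obey the same estimate.

Suppose $t'\in[n,n+1]$. It follows that, during $[n-1,n+2]$, the orbit of $w$ spends time at least $\eta$ within distance $O(\delta e^{-r_0n})$ of the fixed compact surface
\[
\{\genflow^K_t v: v\in T_1\partial K,\ \eta\leq t\leq2\eta\}.
\]
This neighbourhood has Liouville measure $O(\delta e^{-r_0n})$. The map $(w,t)\mapsto\genflow^K_tw$ carries $\cos\theta\,dy\,d\theta\,dt$ to the Liouville measure, and has bounded multiplicity on time intervals of length $3$. So these $w$ have area $O(\delta e^{-r_0n})$. Now sum over $n\geq N$.
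\end{proof}

By a \emph{continuum} we mean a compact connected set with more than one point.

\begin{proposition}\label{prop:trap}
Let $B$ be a section.
\begin{enumerate}[(a)]
\item Every diverging arc in $B$ contains a vector whose future escapes.
\item $\Gamma\cap B$ contains no continuum.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with a construction common to both parts. Let $Z\subset B$ be a compact set of positive length (one-dimensional Hausdorff measure) whose points have regular futures which do not escape. Call $w$ \emph{bad} if $W^+(w)$ is undefined or ends within arclength $3\delta$ of $w$. For each $N$, vectors close enough to $Z$ have no tangency before time $N$. By Corollary~\ref{cor:null} and Lemma~\ref{lem:tail}, the bad points within $3\delta$ of $Z$ therefore have area $o(\delta)$ as $\delta\to0$.

Since $Z$ has positive length, there are at least $\mathrm{const}/\delta$ disjoint discs of radius $3\delta$ centred on $Z$. In one of them, with centre $z_\delta$, the bad points have area $o(\delta^2)$. Pass to a sequence along which $z_\delta\to z\in Z$, and magnify by $1/\delta$ with $z_\delta$ as origin. The points which are not bad then become dense in the disc of radius $3$.

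The slopes of the curves $W^+$ at points tending to $z$ have a unique limit. Indeed, any limit gives a Jacobi field along the future of $z$ with $J(0)=1$ and $|J|\leq1$ for all $t\geq0$. The difference of two such fields vanishes at $0$ and is bounded, so it is zero by Lemma~\ref{lem:riccati}. Let $e$ be a unit vector with this limiting negative slope. In the magnified picture, every segment of length $6$ parallel to $e$ and centred in the disc is a limit of pieces of curves $W^+$.

(a) Suppose that no future on the arc escapes. By Lemma~\ref{lem:tangent} we can choose $Z$ in the interior of the arc. The magnified arc converges to a line of positive slope through the origin. So it is crossed by some $W^+$, a contradiction.

(b) Suppose $C\subseteq\Gamma\cap B$ is a continuum. It has positive length, and only countably many of its rays have two tangencies. Reversing time if necessary, we find a compact set $Z\subseteq C$ of positive length (\cite[Theorem 8.13]{Ma}) whose futures are regular, and whose pasts either are all regular or all have exactly one tangency. In the second case a countable covering lets us assume more. Namely, $Z$ lies in one arc $c$ traced by a fan, and for each $N$ every vector close enough to $Z$ with a tangency during $[-N,0]$ lies on $c$. In the first case put $c=\emptyset$.

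Now also call $w$ bad if $W^-(w)$ is undefined or ends within arclength $3\delta$ of $w$ at a point outside $c$. By Lemma~\ref{lem:tail} with time reversed, the bad area is still $o(\delta)$, and we choose $z_\delta$ as before. In the magnified picture $c$ lies in the first and third quadrants, so it stays a definite distance from $\pm e$. Hence there are curves $W^-$ of positive slope through points tending to $e$ and to $-e$, which extend a definite length on both sides. For small fixed $\varepsilon$ each of them crosses two curves $W^+$ approximating the segments parallel to $e$ centred at $(\pm\varepsilon,0)$.

These four curves contain a loop around $z_\delta$ which has diameter $O(\delta)$ and misses $\Gamma$. This is impossible for small $\delta$, since $C$ is connected and contains $z_\delta$.
\end{proof}

\section{Pairing Reflections}\label{sec:pairs}

From now until Section~\ref{sec:hide} we suppose that $\sT_K=\sT_L$. In this section we compare the $K$-ray and the $L$-ray of $\sigma\in\TS$, over time intervals on which both are regular. We do not know that they have the same number of reflections.

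Each reflection point, in a parameter on its mirror, is a smooth function $s(\sigma)$. The kernel of $ds$ consists of the variations whose Jacobi field vanishes at that reflection. A reflection $s$ of the $K$-ray and a reflection $\tilde s$ of the $L$-ray are \emph{paired} at $\sigma$ if $ds\wedge d\tilde s=0$ there. They are \emph{identically paired} if this holds near $\sigma$. In that case we can parameterise the two mirrors so that $s=\tilde s$.

On each of the two rays let $J_1,J_2$ be the Jacobi fields with initial data $(J,J')=(0,1)$ and $(1,0)$, and put
\begin{equation}\label{eq:zeta}
\zeta=J_2/J_1,\qquad\text{so that}\qquad \zeta'=-1/J_1^2<0\quad(t>0).
\end{equation}
Two reflections are paired exactly when they have the same value of $\zeta$. So a reflection has at most one partner, and partners occur in the same order on both rays. On non-trapped rays the two exit points coincide, and we regard them as a final identically paired couple.

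For the rest of this section the metric is analytic. Oriented geodesics then form an analytic surface, with a symplectic form induced by $d\alpha$. Let $\ell(\sigma)$ and $\tilde\ell(\sigma)$ be the geodesics containing a leg of the $K$-ray and a leg of the $L$-ray. Both maps are local diffeomorphisms, and $\Lambda=\tilde\ell\circ\ell^{-1}$ is symplectic. We say that the two legs are \emph{analytically related} if $\Lambda$ is analytic near the geodesic in question. The first legs are analytically related, and the property survives a reflection of either ray on an analytic arc.

Call an arc \emph{wild} if it has no analytic subarc. Call a point of $\partial K$ \emph{transitional} if no arc of $\partial K$ around it is analytic or wild, and likewise for $\partial L$. The transitional points form the boundary of the open set where the curve is analytic, so they are a closed nowhere dense set.

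The first lemma carries an analytic relation through a pair of reflections, even when the mirrors are wild.

\begin{lemma}\label{lem:pair}
Suppose that two analytically related legs end at identically paired reflections, neither of which is at a transitional point. Then the following legs are analytically related.
\end{lemma}
\begin{proof}
Let the mirrors be $c(s)$ and $\tilde c(s)$. Locally, $\Lambda$ takes geodesics through $c(s)$ to geodesics through $\tilde c(s)$. For $x$ near the reflection point, let $\ell_{x,\theta}$ be the geodesic through $x$ with direction $\theta$ in an analytic frame, where $\theta$ is near the incoming direction. Fix two such directions $\theta_1\neq\theta_2$, and let $h(x)$ be the point where $\Lambda(\ell_{x,\theta_1})$ and $\Lambda(\ell_{x,\theta_2})$ cross. Then $h$ is analytic and $h(c(s))=\tilde c(s)$. So if $c$ is analytic then $\tilde c$ is too, and we are done.

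Suppose that $c$ is wild. The signed distance from $h(x)$ to $\Lambda(\ell_{x,\theta})$ is analytic in $x$ and vanishes on $c$. It must vanish identically. Otherwise some partial derivative of it, possibly of order zero, would vanish on $c$ and have non-zero gradient at a point of $c$, and $c$ would be analytic there.

Thus for every unit vector $w$ near the incoming one, with base point $x$, the image under $\Lambda$ of its geodesic passes through $h(x)$. Let $H(w)$ be the unit tangent of the image at $h(x)$. It is parallel to $dh(w)$. Since $\Lambda$ is symplectic, $H^*\alpha-\alpha$ is closed. It annihilates vectors tangent to the fibres, so it is locally the pull-back of a $1$-form $\beta$ on $S$. Evaluating it on the geodesic vector field gives
\[
\pm|dh(w)|-|w|=\beta(w)
\]
on an open cone in each tangent plane. Hence $2|w|\beta(w)=|dh(w)|^2-|w|^2-\beta(w)^2$. As $|w|$ is not a rational function of $w$, we get $\beta=0$. So $h$ is a local isometry, and it induces $\Lambda$. Since it maps $c$ to $\tilde c$, it also maps the reflected legs to the reflected legs. These are therefore analytically related.
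\end{proof}

The second lemma shows that the mirrors between two consecutive pairs satisfy an analytic ordinary differential equation.

\begin{lemma}\label{lem:block}
Follow the two rays from two analytically related legs up to an identically paired couple. Suppose that none of the reflections strictly in between is paired. Then all of these take place on analytic arcs.
\end{lemma}
\begin{proof}
Number the intermediate reflections of both rays together by $j=1,\dots,n$. In an analytic chart write the $j$-th mirror as the graph of $f_j$, with the reflection at $(s_j,f_j(s_j))$. Let $u(\sigma)$ be the common parameter of the two final points. By \eqref{eq:zeta} and the hypothesis, the covectors $du,ds_1,\dots,ds_n$ are pairwise independent. Use analytic coordinates of $\ell(\sigma)$ as coordinates for $\sigma$, so that both initial geodesics depend analytically on $\sigma$. Set
\[
Y_p=\big(s_j,f_j(s_j),f_j'(s_j),\dots,f_j^{(p)}(s_j)\big)_{j=1}^n .
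\]
The geodesic leaving each intermediate mirror is an analytic function of $\sigma$ and $Y_1$, regarded as independent variables. Differentiate successively the conditions that the legs pass through the points $(s_j,f_j(s_j))$. By transversality this expresses each $ds_j$ as an analytic function of $(\sigma,Y_2)$. In the same way, each of the two rays gives an analytic expression for $du$ in terms of $(\sigma,Y_2)$ and the $1$-jet at $u$ of its final arc.

By \eqref{eq:jacobi}, changing $f_j''$ adds to the Jacobi field, from the $j$-th mirror onwards, a field which vanishes at that mirror, with coefficient a non-zero multiple of $ds_j$. By Lemma~\ref{lem:riccati} this field does not vanish at the final point. So the derivative with respect to $f_j''$ of the relevant expression for $du$ is $a_j\,ds_j$, with $a_j\neq0$ analytic in the same variables.

Equate the two expressions for $du$, and differentiate $p-1$ times with respect to $\sigma$, where $p=n+1$. We obtain
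\[
\sum_{j=1}^n\pm a_j\,f_j^{(p+1)}(s_j)\,(ds_j)^{\otimes p}=R(\sigma,Y_p,Q(u)),
\]
where $R$ is analytic and $Q(u)$ consists of the $p$-jets of the two final arcs. By Vandermonde's determinant the tensors $(ds_j)^{\otimes p}$ are linearly independent. Hence locally
\begin{equation}\label{eq:ode}
f_j^{(p+1)}(s_j)=R_j(\sigma,Y_p,Q(u)),\qquad j=1,\dots,n,
\end{equation}
with $R_j$ analytic.

Now restrict to a level curve of $u$, parameterised by one of the coordinates of $\sigma$. There $Q(u)$ is constant. The equation $du=0$, the expressions for $ds_j$, and \eqref{eq:ode} form an analytic system of ordinary differential equations for $(\sigma,Y_p)$. So $s_j$ and $f_j(s_j)$ are analytic along the curve. Since $ds_j\wedge du\neq0$, the function $s_j$ has non-zero derivative along it, and $f_j$ is analytic.
\end{proof}

\begin{proposition}\label{prop:wild}
Suppose that both rays of $\sigma$ are regular and non-trapped. Then every reflection on an open wild arc is paired at $\sigma$.
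\end{proposition}
\begin{proof}
Otherwise such a reflection is unpaired on an open set of entry vectors. Pass to a non-empty open subset on which no reflection point is transitional, and on which any two reflections are paired either everywhere or nowhere. The pairs, the last of which is the exit, cut the two rays into corresponding blocks. Starting from the first legs, apply Lemma~\ref{lem:block} to a block and Lemma~\ref{lem:pair} to the pair which ends it, and repeat up to the last block. This shows that every unpaired reflection is on an analytic arc, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:generic}}

Let $\Omega$ be the component of $\operatorname{int}S\setminus(K\cup L)$ adjacent to $\partial S$. Let $U$ be the set of vectors in $T_1\Omega\setminus\Gamma$ near which $\Phi$ is the identity. It is open and non-empty. It is invariant under $v\mapsto-v$, and under the geodesic flow within $\Omega$. Closures are taken in $T_1\Omega$. By continuity $\Phi$ fixes every vector of $\overline U\setminus\Gamma$.

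\begin{proposition}\label{prop:continue}
Let the metric be analytic, and let $v\in\overline U$ have an escaping past. Suppose that its pasts for $K$ and for $L$ are regular and have no reflection at a transitional point. Then $v\in U$. The same holds with futures in place of pasts.
\end{proposition}
\begin{proof}
Write $v=\genflow^K_{t_0}\sigma=\genflow^L_{t_0}\sigma$. The map $\Phi$ is smooth near $v$, and $d\Phi_v$ is the identity because $v\in\overline U$. So $\zeta(t_0)$ is the same on the two rays of $\sigma$.

Consider a reflection of either ray, before time $t_0$, on a wild arc. By Corollary~\ref{cor:null} and Proposition~\ref{prop:wild}, it has a partner for a dense set of $\sigma'$ near $\sigma$. For such $\sigma'$ its value of $\zeta$ exceeds the value $\zeta(t_0)$ on the other ray. So the partner also occurs before $t_0$. The values of $\zeta$ at the finitely many candidates are distinct and continuous in $\sigma'$. Hence the partner is always the same one, and the two are identically paired at $\sigma$.

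All other reflections before $t_0$ are on analytic arcs. Passing along the two rays and using Lemma~\ref{lem:pair} at these pairs, we find that the legs at time $t_0$ are analytically related. Their map $\Lambda$ is the identity on open sets accumulating at the geodesic of $v$, so it is the identity near that geodesic. Thus near $v$ the map $\Phi$ moves each vector $w$ along its own geodesic by a smooth time $\tau(w)$. Now $\Phi^*\alpha=\alpha$ gives $d\tau=0$, and $\tau(v)=0$. So $v\in U$. For futures, replace $v$ by $-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $U$ is dense in $T_1\Omega$. Suppose not. Since $T_1\Omega$ is connected, some section $B$ over $\Omega$ meets both $U$ and the complement of $\overline U$. The closed subset $B\cap(\overline U\setminus U)$ then separates $B$. So it is not zero-dimensional, and it contains a continuum $C$ (\cite{HW}). Recall that every non-empty relatively open subset of a continuum contains a continuum. By Proposition~\ref{prop:trap}(b) we may shrink $C$, and reverse time if necessary, so that every vector of $C$ has an escaping past.

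We claim that $C$ contains an arc traced by a fan of $K$-rays or of $L$-rays. Suppose first that some vector of $C$ has both pasts regular. Near it the past reflection points $s_j$ are finitely many submersions on $B$. By Proposition~\ref{prop:continue}, at each nearby vector of $C$ one of them is transitional. Each of these conditions is closed, so one of them holds on a relatively open subset of $C$, and hence on a subcontinuum. The transitional points contain no arc, so the corresponding $s_j$ is constant on this subcontinuum. It is therefore an arc of a fan from one point.

Suppose instead that every vector of $C$ has a tangency in one of its two pasts. By Lemma~\ref{lem:tangent} we can choose one with at most one tangency in each. Near it, $C$ lies in the union of at most two arcs traced by tangent fans, so $C$ contains a subarc of one of them. This proves the claim.

Let $c\subseteq C$ be the arc just found. Lemma~\ref{lem:riccati} applies to a past for one obstacle followed by a future for the other, so $c$ is diverging for both $K$ and $L$. By Proposition~\ref{prop:trap}(a), the $K$-futures escape on a subarc of $c$. So do the $L$-futures, since $\Phi$ fixes $c$. By Lemma~\ref{lem:tangent} both futures are regular on a smaller subarc. Along it each future reflection point moves with non-zero speed, so at some vector none of them is transitional. By Proposition~\ref{prop:continue} this vector is in $U$, contradicting $C\cap U=\emptyset$.

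Hence $U$ is dense, and $\Phi$ is the identity on $T_1\Omega\setminus\Gamma$. Suppose that $x\in\partial\Omega\cap\partial K$ and $x\notin L$. Near $x$ the exterior of $K$ lies in $\Omega$, and by Corollary~\ref{cor:null} some non-trapped $K$-ray reflects transversally there. The corresponding $L$-ray coincides with it just before and just after the reflection. This is absurd, since the $L$-ray meets no obstacle near $x$. So $\partial\Omega\cap\partial K\subseteq L$, and by symmetry $\partial\Omega\cap\partial L\subseteq K$. Thus $\Omega$ is open and closed in each of the connected sets $\operatorname{int}S\setminus K$ and $\operatorname{int}S\setminus L$. It equals both, and $K=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For a smooth metric, consider the situation of Lemma~\ref{lem:block} with $\ell=\tilde\ell$ and $n\geq1$. The same computation gives a smooth system of ordinary differential equations with parameter $Q$. The system depends only on the metric, on the numbers of mirrors, and on choices of charts and of a neighbourhood in a finite-dimensional space of jets. So countably many systems cover all cases.

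The solutions of one system depend smoothly on finitely many parameters. Hence the $q$-jets of the resulting mirrors lie in the smooth image of a manifold whose dimension does not depend on $q$. For large $q$ this image has codimension at least $2$ in the space of $q$-jets of curves. By Thom's transversality theorem, the obstacles having such a jet at some point form a meagre set. Let $\mathcal E$ be the union of these countably many sets.

Suppose that $K\neq L$ satisfy \eqref{C} and $\sT_K=\sT_L$. By Corollary~\ref{cor:null}, regular non-trapped rays reflect at dense subsets of $\partial K$ and $\partial L$. So there is an open set of $\sigma$ whose two rays are regular, non-trapped and different. Shrink it so that any two reflections are paired everywhere or nowhere. Shrink it again so that, for some $i$, the first $i-1$ reflection points of the two rays agree and the ends of the $i$-th legs differ. These legs lie on the same geodesic. The shorter one ends at an unpaired reflection, because the other ray takes the same value of $\zeta$ in the interior of a leg. Following the rays up to the next pair, we are in the situation above. Hence $K\in\mathcal E$ or $L\in\mathcal E$.
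\end{proof}

\section{Proof of Theorem \ref{thm:hide}}\label{sec:hide}

We enclose a chamber by three convex discs. The three gaps between them are shaped so that only narrow beams come out. Each beam is folded by nearly flat mirrors until the positive curvature has made it converge, and a convex mirror then returns it exactly onto itself. The use of foci comes from Livshits' example. The shapes of the gaps and of the last mirror are the trumpet and the string construction of nonimaging optics \cite{WMB}.

\medskip\noindent\emph{Step 1: three folded paths.}
Shrink $V$ to an open disc in the interior of $S$ on which $\gauss\geq k_0>0$, and fix $o\in V$. Choose three embedded broken geodesics in $V$, each longer than $\pi/\sqrt{k_0}$, which leave $o$ at mutual angles $2\pi/3$ and are otherwise disjoint. Let $\gamma$ be one of them. By Sturm comparison, the solution of $J''+\gauss J=0$ along $\gamma$ with $J(0)=0$, $J'(0)=1$ has a second zero. End $\gamma$ at a time $T$ slightly before that zero, and not at a corner. Then
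\begin{equation}\label{eq:converge}
J>0\ \text{ on }(0,T],\qquad J'(T)<0 .
\end{equation}
At each corner place a small strictly convex disc on which $\gamma$ reflects. We take these discs disjoint, each meeting the three paths only at its own corner. If their curvatures at the corners are small enough, then \eqref{eq:converge} also holds for the solution of \eqref{eq:jacobi}. Fix such discs.

\medskip\noindent\emph{Step 2: the chamber in the Euclidean plane.}
Let $\varepsilon>0$ be small and put $F_\pm=(1,\pm\varepsilon)$. The branch $|qF_-|-|qF_+|=2\varepsilon^2$ of a hyperbola is the graph of
\[
w_0(x)=\sqrt{\varepsilon^4+\frac{\varepsilon^2(x-1)^2}{1-\varepsilon^2}} .
\]
Fix a smooth convex function $\chi$ which vanishes for $x\leq3$ and has $3\chi'(4)-\chi(4)>2$. Put $w=w_0+\varepsilon\chi$. The \emph{upper} and \emph{lower walls} are the graphs of $\pm w$ over $[\frac12,5]$. The \emph{neck} is the part of the segment $F_-F_+$ between them.

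The tangent to the upper wall at $x>1$ meets the line $F_-F_+$ at height $w(x)-(x-1)w'(x)$. This height has negative derivative, is positive at $x=3$, and is less than $-\varepsilon$ at $x=4$. So there is a unique $x_*\in(3,4)$ at which the tangent passes through $F_-$. Call its continuation beyond $x_*$ the \emph{upper edge}, and define the lower edge symmetrically. The edges have slopes $O(\varepsilon)$. The \emph{beam} is the region to the right of the neck bounded by the walls over $[1,x_*]$ and by the two edges.

Let $\mathcal R_+$ be the family of rays obtained by reflecting the lines from $F_-$ in the upper wall over $[1,x_*]$. Let $\mathcal R_-$ be the symmetric family. Since the wall is convex, the rays of $\mathcal R_+$ diverge, and they foliate the beam. Those starting at $x\leq3$ lie on lines through $F_+$. Since $w(3)>\varepsilon$, these include all the lines from $F_+$ which meet the lower wall over $[1,x_*]$. So some rays of $\mathcal R_+$ end on the lower wall, where they reflect into the rays of $\mathcal R_-$. The remaining ones, which we call \emph{free}, range from the lower edge to the upper edge.

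Let $e_\pm$ be the unit tangent fields of $\mathcal R_\pm$ on the beam. We have shown that:
\begin{enumerate}[(i)]
\item on each wall, reflection interchanges $e_+$ and $e_-$;
\item on each edge, $e_+=e_-$;
\item $e_+=-e_-$ on the neck, where both are tangent to it, and nowhere else.
\end{enumerate}
Take three copies of this figure, rotated about the origin by multiples of $2\pi/3$. The upper wall of one copy and the lower wall of the next run close to the two sides of a sector of angle $2\pi/3$. Each lies strictly on the inner side of all tangents of the other, so they extend to the boundary of a smooth strictly convex disc. This disc lies in the open sector and misses the interiors of the beams. The three discs and the three necks enclose a \emph{chamber} containing the origin.

\medskip\noindent\emph{Step 3: moving the chamber to $V$.}
Use normal coordinates at $o$, magnified by $1/\delta$, in which the axes of the three beams are the initial directions of the three paths. As $\delta\to0$ the rescaled metric converges smoothly to the Euclidean one on compact sets. Repeat Step 2 with geodesics in place of lines, defining the hyperbolas by the Riemannian distance. Their focal property still holds, by the first variation formula. The other properties used are stable under small perturbations. So for $\delta$ small in terms of $\varepsilon$ we obtain three strictly convex discs near $o$, with families $\mathcal R_\pm$ satisfying (i)--(iii).

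The free rays start within $O(\delta)$ of $o$, in directions within $O(\varepsilon)$ of $\dot\gamma(0)$. So they follow $\gamma$ closely, reflecting on the discs of Step 1. They were produced by reflecting, in a convex wall, a fan whose source is at distance $O(\delta)$. By \eqref{eq:jacobi} their Jacobi fields can therefore be normalised to start with $J'=1$ and $0\leq J=O(\delta)$. This includes the grazing ray, for which $J$ starts at $0$; the family is smooth up to that ray when parameterised by the point on the wall. By \eqref{eq:converge}, for small $\varepsilon$ and $\delta$ these fields remain positive until slightly after time $T$, and $J'/J$ is negative and bounded away from $0$ near time $T$.

The free rays of $\mathcal R_+$ and of $\mathcal R_-$ have the same two extreme members, namely the edges. Hence, leg by leg, both families foliate the same thin strip between the continued edges. We extend the beam and the fields $e_\pm$ along these strips, treating different legs as separate sheets.

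\medskip\noindent\emph{Step 4: the last mirror.}
On the last strip let $b_\pm$ be the length measured along the rays of $\mathcal R_\pm$ from their source $F_\mp$. These functions are smooth up to the edges, and
\[
\nabla b_\pm=e_\pm,\qquad \operatorname{Hess}b_\pm=\frac{J'}{J}\;e_\pm^\perp\otimes e_\pm^\perp .
\]
Take a level curve of $b_++b_-$ crossing the strip near $\gamma(T)$. The Hessian of $b_++b_-$ is negative on its tangent, so the side on which $b_++b_-$ is larger is strictly convex. Complete this short arc to a small strictly convex disc on that side, and end the beam there. The normal to the arc is parallel to $e_++e_-$, so reflection on it takes $e_\pm$ to $-e_\mp$. Do this for all three beams, and let $K$ be the union of all the discs constructed. For small $\varepsilon$ and $\delta$ they are disjoint, lie in $V$, and meet the beams only along the intended mirrors.

\medskip\noindent\emph{Step 5: the chamber is hidden.}
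At a point $q$ of a beam let $C_q$ be the shorter open arc of unit vectors between $e_+$ and $e_-$. On the neck let it be the open half-circle pointing out of the chamber. Consider a ray whose velocity lies in $C_q\cup-C_q$. It cannot become tangent to $e_+$ or $e_-$ during a free flight, since it would then coincide with a ray of $\mathcal R_+$ or $\mathcal R_-$. In particular, by (ii), it cannot reach an edge. The condition on its velocity is preserved at the walls by (i), at the discs of Step 1 by the definition of $e_\pm$, and at the last mirror by Step 4. So the ray stays in the beam unless it returns through the neck.

Every ray leaving the chamber crosses a neck with velocity in $C_q$. Hence a ray which meets the chamber stays in the chamber and the beams for all positive and negative time, and never reaches $\partial S$. Let $L$ be the union of $K$ and a small strictly convex disc inside the chamber. Then $K\neq L$, while the rays issuing from $\partial S$ are the same for both. Thus $\sT_K=\sT_L$. \qed

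\end{document}
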